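\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\sd}{\mathfrak{s}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\tent}{t_{\rm ent}}
\newcommand{\tw}{t_{\rm w}}
\DeclareMathOperator{\Var}{Var}

\subjclass[2020]{Primary 60K35; Secondary 60J05, 60B20}
\keywords{Cutoff phenomenon; exchange models; products of random stochastic matrices}

\begin{document}
\title[A short proof of cutoff for exchange models]{A short proof of universal cutoff\\ for mean-field exchange models}
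\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caputo, Quattropani and Sau proved that three families of mean-field exchange models have a cutoff in Wasserstein distance, at an entropic time and with a Gaussian profile. We give a short, self-contained proof of their theorem in full generality. The energy at the endpoint of a tagged walk is at least the weight of the walk's path. The standard $L^2$ estimate shows that the means of these two variables differ by $O(1/n)$, so the variables themselves are close. The profile then comes from one central limit theorem, and no model needs a separate estimate.
\end{abstract}

\maketitle

\section{Introduction}

In a stochastic exchange model, particles meet in pairs and share their energies according to a random rule. Examples include the heat conduction model of Kipnis, Marchioro and Presutti \cite{KMP} and the averaging process \cite{AL}, a basic model of consensus formation.

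When all pairs are equally likely to meet, energy placed on a single particle reaches equilibrium abruptly. Chatterjee, Diaconis, Sly and Zhang \cite{CDSZ} proved this cutoff phenomenon for the averaging process. Caputo, Quattropani and Sau \cite{CQS} showed that it is universal: it holds for three families of models and for every symmetric, non-degenerate redistribution law.

The proof in \cite{CQS} breaks the energy into fragments, called piles, and must show that small piles do not accumulate on a few particles. In this paper we observe that the $L^2$ estimate, which is needed in any case, already contains this information. This leads to a much shorter proof.

\subsection{Stochastic exchange models}
Let $n\ge2$, and let $\Delta$ be the set of probability vectors on $\{1,\dots,n\}$, written as rows. Let $X\in[0,1]$ be a random variable, with law not depending on $n$, such that
\begin{equation}\label{eq:X}
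X\overset{d}{=}1-X\,,\qquad \P(0<X<1)>0\,.
\end{equation}
The energy configuration $\eta_t$ starts from $\eta_0\in\Delta$. At each step we draw, independently, a uniform ordered pair $(x,y)$ of distinct particles and a copy of $X$. The row vector $(\eta(x),\eta(y))$ is multiplied on the right by
\begin{equation}\label{eq:blocks}
\begin{pmatrix}X&1-X\\X&1-X\end{pmatrix},\qquad
\begin{pmatrix}X&X\\1-X&1-X\end{pmatrix},\qquad\text{or}\qquad
\begin{pmatrix}X&1-X\\1-X&X\end{pmatrix},
\end{equation}
and the other coordinates are unchanged. In the terminology of \cite{CQS}, these choices define respectively the \emph{Stochastic Redistribution Model} (SRM), the \emph{Stochastic Equalization Model} (SEM) and the \emph{Generalized Averaging Model} (GAM). Only the SEM can fail to conserve energy. We will reprove the following fact from \cite{CQS} along the way.

\begin{proposition}\label{prop:limit}
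In each model, and for each $\eta_0\in\Delta$, the configuration $\eta_t$ converges in law as $t\to\infty$ to a random vector $\eta_\infty$, whose law may depend on $\eta_0$.
\end{proposition}

\subsection{Main result}
The distance to equilibrium is measured by
\[
W_1(\eta_0,t)=\inf\E\big[\|\xi-\vartheta\|_1\big]\,,\qquad
\cW_1(\eta_0,t)=\inf\E\Big[\min_{\sigma}\|\xi-\vartheta\circ\sigma\|_1\Big]\,.
\]
Here $\|v\|_p^p=\sum_x|v(x)|^p$, the infima run over couplings $(\xi,\vartheta)$ of $\eta_t$ and $\eta_\infty$, and $\sigma$ runs over permutations of the particles. Write $W_1(t)$ and $\cW_1(t)$ for the suprema over $\eta_0\in\Delta$. Throughout, $x_0$ is an arbitrary particle and $\delta_{x_0}$ is the Dirac mass at $x_0$.

Let $\hat X$ be the size-biased version of $X$, defined by $\E[f(\hat X)]=2\E[Xf(X)]$, and set
\[
\hh=\E[-\log\hat X]\,,\qquad \sd^2=\Var(\log\hat X)\,,\qquad \rr=\sd/\hh\,.
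\]
All moments of $\log\hat X$ are finite, because $u|\log u|^k$ is bounded on $(0,1]$. Moreover, $\hh>0$ by \eqref{eq:X}. The cutoff time and window are
\[
\tent=\frac{n\log n}{2\hh}\,,\qquad \tw=(1+\rr)\,\frac n2\sqrt{\frac{\log n}{\hh}}\,.
\]

\begin{theorem}[{\cite[Theorem 1.5]{CQS}}]\label{thm}
Assume \eqref{eq:X}, fix $\beta\in\R$, and let $t=\lfloor\tent+\beta\tw\rfloor$. In each of the three models, the four quantities
\[
W_1(t)\,,\qquad W_1(\delta_{x_0},t)\,,\qquad \cW_1(t)\,,\qquad \cW_1(\delta_{x_0},t)
\]
converge as $n\to\infty$ to
\[
2\,\Phi\bigg(-\frac{\beta(1+\rr)}{\sqrt{1+\rr^2}}\bigg)\,,
\]
where $\Phi$ is the standard normal distribution function.
\end{theorem}

\subsection{Remarks and related work}
Several of our ingredients come from earlier work. The plan of waiting until the energy has fragmented, and then applying an $L^2$ contraction for a short extra time, is that of \cite{CDSZ,CQSblock,CQS}. The $L^2$ computation appears in \cite{AL} for averaging and in \cite{CQS} for the present models. Our tagged walk is the ``infinitesimal chunk'' of \cite{CQSblock}, and its weight is the size of the pile containing the chunk. The law of that size for the present models is found in \cite[Proposition 2.1]{CQS}. Path weights also govern the entropic cutoff of Bordenave, Caputo and Salez \cite{BCS}. Constructing equilibrium by backward products is classical \cite{CS,DF}.

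For repeated averaging on general graphs, Yao and Zhang \cite[Section 1.2]{YZ} reduce cutoff and its profile to the law of the energy seen by the tagged walk. Proposition \ref{prop:bounds} below is a version of this reduction that allows a random equilibrium.

The main new step is \eqref{eq:key}, which identifies that law in one line. Compared with \cite{CQS}, the only proof of the full theorem that we know of, there are three savings.
\begin{itemize}
\item Inequality \eqref{eq:key} replaces the recursion over pairs of distinct piles in \cite[Lemma 4.1]{CQS}. We do not count piles, and we truncate the configuration once instead of twice.
\item One $L^2$ inequality serves for the SRM and the GAM. The duality between SRM and SEM, already used in \cite{CQS}, then transfers both the lower and the upper bound. We need neither a contraction for the SEM nor control of the fluctuations of its total energy.
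\item The logarithm of the weight is treated as a single i.i.d.\ sum. This avoids the local limit theorem and the integration over the number of updates, and it includes the case $\sd=0$.
\end{itemize}
Beyond elementary probability, the only result we quote is Lyapunov's central limit theorem.

Our argument does not give mixing in total variation. For the SRM with $X\sim{\rm Beta}(\frac12,\frac12)$ started from a Dirac mass, Jain and Mizgerd \cite{JM} proved total variation cutoff at a later time, determined by the largest energy. They leave arbitrary initial states as a conjecture.

\subsection{Organization of the paper}
Section \ref{sec:walk} compares the energy with the weight of the tagged walk and states the remaining steps. Section \ref{sec:prelim} constructs the equilibrium and applies the central limit theorem. Section \ref{sec:proof} contains the lower and upper bounds.

\section{The tagged walk and proof strategy}\label{sec:walk}

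Let $R,R_1,R_2,\dots$ be the i.i.d.\ $n\times n$ update matrices of the SRM or of the GAM. Each is the identity apart from one block of the form \eqref{eq:blocks}. These matrices are stochastic, and their law is invariant under relabeling the particles. The SEM is driven by the transposes of the SRM matrices. When we study it, $R_i$ denotes the SRM matrices. Set
\[
\kappa=\frac1{\E[X(1-X)]}\in[4,\infty)\,,\qquad a=1-\frac4{\kappa n}\in(0,1)\,.
\]
In Sections \ref{sec:tag} and \ref{sec:energy}, the model is the SRM or the GAM, and $\eta_t=\delta_{x_0}R_1\cdots R_t$.

\subsection{The tagged walk}\label{sec:tag}
Given the matrices, let $(Z_i)_{i\ge0}$ be the Markov chain that starts at $x_0$ and uses $R_i$ for its $i$-th step. The conditional law of $Z_t$ is then $\eta_t$. From now on, $\P$ and $\E$ average over both the matrices and the walk. The \emph{weight} of the walk is
\[
w_t=A_1\cdots A_t\,,\qquad A_i=R_i(Z_{i-1},Z_i)\,.
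\]
Since $\eta_t(x)$ is the sum of the weights of all paths of length $t$ from $x_0$ to $x$,
\begin{equation}\label{eq:dom}
w_t\le\eta_t(Z_t)\,.
\end{equation}

For each $x$, the particle $x$ is not updated with probability $1-\frac2n$, and then row $x$ of $R_i$ is $\delta_x$. Otherwise this row consists of $X$, $1-X$ and zeros. Also, $R_i$ is independent of the past $\mathcal F_{i-1}=\sigma(R_j,Z_j:j<i)$. Hence, for bounded measurable $f$,
\begin{equation}\label{eq:A}
\E[f(A_i)\mid\mathcal F_{i-1}]=\Big(1-\frac2n\Big)f(1)+\frac2n\,\E\big[Xf(X)+(1-X)f(1-X)\big]\,.
\end{equation}
By \eqref{eq:X}, the last expectation is $\E[f(\hat X)]$. So the $A_i$ are i.i.d., each being a copy of $\hat X$ with probability $\frac2n$ and equal to $1$ otherwise. Taking $f(u)=u$ gives
\begin{equation}\label{eq:mean}
\E\Big[\sum_yR(x_0,y)^2\Big]=\E[A_1]=a\,,\qquad \E[w_t]=a^t\,.
\end{equation}

\subsection{Energy above a threshold}\label{sec:energy}
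The factor $a^t$ in \eqref{eq:mean} also appears in the $L^2$ estimate.

\begin{lemma}[$L^2$ estimate]\label{lem:L2}
For all $v\in\R^n$ and all integers $t\ge0$,
\[
\E\big[\|vR_1\cdots R_t\|_2^2\big]\le a^t\|v\|_2^2+\frac\kappa n\Big(\sum_xv(x)\Big)^2\,.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:mean} and invariance under relabeling, the matrix $\E[RR^\top]$ has $a$ on the diagonal and a constant $b\ge0$ elsewhere. Two distinct rows $x,y$ of $R$ are probability vectors, and their supports are disjoint unless the updated pair is $\{x,y\}$. Thus $b\le\binom n2^{-1}\le4/n^2=(1-a)\kappa/n$, and
\[
\E\big[\|vR\|_2^2\big]=(a-b)\|v\|_2^2+b\Big(\sum_xv(x)\Big)^2
\le a\|v\|_2^2+(1-a)\frac\kappa n\Big(\sum_xv(x)\Big)^2\,.
\]
Multiplication by $R$ preserves the sum of the coordinates, so the claim follows by iteration.
\end{proof}

The expected energy held by particles above the level $K/n$ is
\[
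H_t(K)=\E\Big[\sum_x\eta_t(x)\one_{n\eta_t(x)>K}\Big]=\P\big(n\eta_t(Z_t)>K\big)\,.
\]

\begin{proposition}[Energy and path weight]\label{prop:key}
For all integers $t\ge0$ and all $K>1$,
\[
\P(nw_t>K)\le H_t(K)\le\P(nw_t>1)+\frac{\kappa}{K-1}\,.
\]
\end{proposition}

\begin{proof}
The first inequality follows from \eqref{eq:dom}. By \eqref{eq:dom}, \eqref{eq:mean} and Lemma \ref{lem:L2} with $v=\delta_{x_0}$,
\begin{equation}\label{eq:key}
\E\big[|\eta_t(Z_t)-w_t|\big]=\E[\eta_t(Z_t)]-\E[w_t]=\E\big[\|\eta_t\|_2^2\big]-a^t\le\frac\kappa n\,.
\end{equation}
If $n\eta_t(Z_t)>K$ and $nw_t\le1$, then $\eta_t(Z_t)-w_t>(K-1)/n$. By Markov's inequality, this has probability at most $\kappa/(K-1)$.
\end{proof}

\subsection{Strategy of proof}
Two steps remain. First, $\log w_t$ is a sum of i.i.d.\ variables, so Proposition \ref{prop:key} gives a Gaussian limit for $H_t$.

\begin{corollary}\label{cor:clt}
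Fix $\beta\in\R$, and let $t=t(n)$ be integers with $t=\tent+\beta\tw+o(\tw)$. Then
\[
\lim_{n\to\infty}H_t(\log n)=\Phi\bigg(-\frac{\beta(1+\rr)}{\sqrt{1+\rr^2}}\bigg)\,.
\]
\end{corollary}

Second, $2H_t$ controls the distance to equilibrium from both sides. For the SEM, the function $H_t$ below is that of the SRM with the same $X$.

\begin{proposition}\label{prop:bounds}
In all three models, for all integers $t,\ell\ge0$ and all $K>1$,
\begin{align}
\cW_1(\delta_{x_0},t)&\ge2H_t(K)-\frac{1+\kappa}{\sqrt K}\,,\label{eq:lower}\\
W_1(t+\ell)&\le2H_t(K)+\sqrt{(K+\kappa)\,a^\ell}\,.\label{eq:upper}
\end{align}
\end{proposition}

We will take $K=\log n$ and $\ell$ of order $n\log\log n$, which is negligible compared with $\tw$.

\section{Preliminary facts}\label{sec:prelim}

\subsection{Equilibrium, coupling and duality}
Let $P_t=R_t\cdots R_1$. For fixed $t$, this has the same law as $R_1\cdots R_t$, so Lemma \ref{lem:L2} applies to it.

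\begin{lemma}\label{lem:pi}
There is a random vector $\pi\in\Delta$ such that, almost surely, every row of $P_t$ converges to $\pi$ as $t\to\infty$. It satisfies $\E[\|\pi\|_2^2]\le\kappa/n$.
\end{lemma}

\begin{proof}
Let $C_t\subset\Delta$ be the convex hull of the rows of $P_t$. These compact sets decrease, since $P_{t+1}=R_{t+1}P_t$ and $R_{t+1}$ is stochastic. By Lemma \ref{lem:L2},
\[
\E\big[\operatorname{diam}(C_t)^2\big]\le\sum_{x,y}\E\big[\|(\delta_x-\delta_y)P_t\|_2^2\big]\le2n^2a^t\longrightarrow0\qquad(t\to\infty)\,.
\]
Hence the sets $C_t$ almost surely shrink to a single point $\pi$. For the moment bound, take $v=\delta_{x_0}$ in Lemma \ref{lem:L2} and use bounded convergence.
\end{proof}

Let $\Pi=\lim_tP_t$ be the matrix whose rows all equal $\pi$. For $\eta_0\in\Delta$, consider the pair
\begin{equation}\label{eq:coupling}
(\eta_0P_t,\,\eta_0\Pi)\quad\text{for the SRM and GAM},\qquad
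(\eta_0P_t^\top,\,\eta_0\Pi^\top)\quad\text{for the SEM}.
\end{equation}
In each case the first component has the law of $\eta_t$, and it converges almost surely to the second. This proves Proposition \ref{prop:limit} and shows that \eqref{eq:coupling} is a coupling of $\eta_t$ and $\eta_\infty$.

Swapping two labels $x,y$ in all the matrices $R_i$ preserves their joint law. Therefore
\begin{equation}\label{eq:swap}
\big(P_t(x,y),\Pi(x,y)\big)\overset d=\big(P_t(y,x),\Pi(y,x)\big)\qquad\text{for all }x,y\,.
\end{equation}
In particular, when $\eta_0=\delta_{x_0}$, each single coordinate $\eta_t(y)$ or $\eta_\infty(y)$ has the same law in the SEM as in the SRM.

\subsection{Proof of Corollary \ref{cor:clt}}
Lyapunov's theorem \cite[Theorem 27.3]{Bil} states the following. Suppose that, for each $n$, the variable $S$ is a finite sum of independent terms whose third absolute central moments add up to $o(\Var(S)^{3/2})$. Then $(S-\E[S])/\sqrt{\Var(S)}$ converges in law to a standard normal variable.

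Take $S=-\log w_t=\sum_{i\le t}Y_i$, where $Y_i=-\log A_i\ge0$. By \eqref{eq:A}, the $Y_i$ are i.i.d.\ with $\E[Y_i^k]=\frac2n\E[(-\log\hat X)^k]$ for $k\ge1$. Hence
\begin{align*}
\E[S]&=\frac{2t}n\,\hh=\log n+\big(\beta(1+\rr)+o(1)\big)\sqrt{\hh\log n}\,,\\
\Var(S)&=\frac{2t}n\Big(\hh^2+\sd^2-\frac2n\hh^2\Big)\sim(1+\rr^2)\,\hh\log n\,.
\end{align*}
The third absolute central moments add up to at most $8t\,\E[Y_1^3]=O(\log n)$, so the theorem applies. For both $\theta=1$ and $\theta=\log n$ we have $\log\theta=o(\sqrt{\log n})$, and thus
\[
\P(nw_t>\theta)=\P(S<\log n-\log\theta)\longrightarrow\Phi\bigg(-\frac{\beta(1+\rr)}{\sqrt{1+\rr^2}}\bigg)\,.
\]
Proposition \ref{prop:key} with $K=\log n$ gives the claim.\qed

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

We prove the two bounds of Proposition \ref{prop:bounds} and then combine them.

\subsection{The lower bound}
For all $p,q\ge0$,
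\[
|p-q|\ \ge\ q-p+2(p-q)\one_{np>K}\ \ge\ q-p+2p\one_{np>K}-\frac{p+nq^2}{\sqrt K}\,.
\]
The first inequality holds because the middle expression is $\pm(p-q)$. The second holds because $p+nq^2\ge2q\sqrt{np}\ge2q\sqrt K$ when $np>K$.

Let $\eta_0=\delta_{x_0}$, and let $(\xi,\vartheta)$ be any coupling of $\eta_t$ and $\eta_\infty$. Given a permutation $\sigma$, take $p=\xi(x)$ and $q=\vartheta(\sigma(x))$ and sum over $x$. The resulting lower bound does not depend on $\sigma$, so
\[
\min_\sigma\|\xi-\vartheta\circ\sigma\|_1\ge\|\vartheta\|_1-\|\xi\|_1+2\sum_x\xi(x)\one_{n\xi(x)>K}-\frac{\|\xi\|_1+n\|\vartheta\|_2^2}{\sqrt K}\,.
\]
In the SRM and GAM, $\|\xi\|_1=\|\vartheta\|_1=1$ and $\vartheta\overset d=\pi$. By Lemma \ref{lem:pi}, the right-hand side then has expectation at least $2H_t(K)-(1+\kappa)/\sqrt K$. This expectation depends only on the laws of single coordinates, so by \eqref{eq:swap} it is the same in the SEM as in the SRM. This proves \eqref{eq:lower}.

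\subsection{The upper bound}
Set $D(t)=\E[\|\delta_{x_0}P_t-\pi\|_1]$. By invariance under relabeling, every row of the matrix with entries $\E[|P_t(x,y)-\Pi(x,y)|]$ has sum $D(t)$. By \eqref{eq:swap}, so does every column. The couplings \eqref{eq:coupling} and the triangle inequality therefore give, in all three models,
\begin{equation}\label{eq:D}
W_1(\eta_0,t)\le\sum_x\eta_0(x)D(t)=D(t)\qquad\text{for all }\eta_0\in\Delta,\ t\ge0\,.
\end{equation}

To bound $D(t+\ell)$, write $\delta_{x_0}P_{t+\ell}-\pi=(\xi-\vartheta)P_\ell$, where
\[
\xi=\delta_{x_0}R_{\ell+t}\cdots R_{\ell+1}\,,\qquad \vartheta=\lim_{j\to\infty}\delta_{x_0}R_{\ell+j}\cdots R_{\ell+1}\,.
\]
The pair $(\xi,\vartheta)$ is independent of $P_\ell$ and has the law of $(\delta_{x_0}P_t,\pi)$. Put
\[
\xi^+(x)=\xi(x)\one_{n\xi(x)>K}\,,\qquad \xi^-=\xi-\xi^+\,,\qquad m=\|\xi^+\|_1\in[0,1]\,,
\]
so that $\E[m]=H_t(K)$. We split
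\[
\xi-\vartheta=u+v\,,\qquad u=\xi^+-m\vartheta\,,\qquad v=\xi^--(1-m)\vartheta\,.
\]
Since $P_\ell$ is stochastic, $\|uP_\ell\|_1\le\|u\|_1\le2m$, and so
\begin{equation}\label{eq:u}
\E\big[\|uP_\ell\|_1\big]\le2H_t(K)\,.
\end{equation}
The coordinates of $v$ sum to zero. As $v$ is a difference of nonnegative vectors,
\[
\|v\|_2^2\le\|\xi^-\|_2^2+\|\vartheta\|_2^2\le\frac Kn+\|\vartheta\|_2^2\,.
\]
Apply the Cauchy--Schwarz inequality, then Lemma \ref{lem:L2} conditionally on $v$, and then Lemma \ref{lem:pi}:
\begin{equation}\label{eq:v}
\E\big[\|vP_\ell\|_1\big]^2\le n\,\E\big[\|vP_\ell\|_2^2\big]\le n\,a^\ell\,\E\big[\|v\|_2^2\big]\le(K+\kappa)\,a^\ell\,.
\end{equation}
Together, \eqref{eq:D}, \eqref{eq:u} and \eqref{eq:v} prove \eqref{eq:upper}.

\subsection{Conclusion}
Let $t=\lfloor\tent+\beta\tw\rfloor$, $K=\log n$ and $\ell=\lceil\kappa n\log\log n\rceil$. Then $\ell=o(\tw)$ and $a^\ell\le(\log n)^{-4}$. For large $n$ we have $t\ge\ell$, and Proposition \ref{prop:bounds} gives
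\[
2H_t(\log n)-o(1)\le\cW_1(\delta_{x_0},t)\le W_1(t)\le2H_{t-\ell}(\log n)+o(1)\,.
\]
By Corollary \ref{cor:clt}, both ends converge to the limit stated in Theorem \ref{thm}. The other two quantities, $W_1(\delta_{x_0},t)$ and $\cW_1(t)$, lie between $\cW_1(\delta_{x_0},t)$ and $W_1(t)$, so they have the same limit.\qed

\begin{thebibliography}{CDSZ22}

\bibitem[AL12]{AL}
D.~Aldous and D.~Lanoue.
A lecture on the averaging process.
\emph{Probab. Surv.}, 9:90--102, 2012.

\bibitem[BCS19]{BCS}
C.~Bordenave, P.~Caputo, and J.~Salez.
Cutoff at the ``entropic time'' for sparse Markov chains.
\emph{Probab. Theory Related Fields}, 173:261--292, 2019.

\bibitem[Bil95]{Bil}
P.~Billingsley.
\emph{Probability and Measure}. Wiley, third edition, 1995.

\bibitem[CDSZ22]{CDSZ}
S.~Chatterjee, P.~Diaconis, A.~Sly, and L.~Zhang.
A phase transition for repeated averages.
\emph{Ann. Probab.}, 50(1):1--17, 2022.

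\bibitem[CQS24]{CQSblock}
P.~Caputo, M.~Quattropani, and F.~Sau.
Repeated block averages: entropic time and mixing profiles.
arXiv:2407.16656, 2024.

\bibitem[CQS25]{CQS}
P.~Caputo, M.~Quattropani, and F.~Sau.
A universal cutoff phenomenon for mean-field exchange models.
arXiv:2506.12816, 2025.

\bibitem[CS77]{CS}
S.~Chatterjee and E.~Seneta.
Towards consensus: some convergence theorems on repeated averaging.
\emph{J. Appl. Probab.}, 14:89--97, 1977.

\bibitem[DF99]{DF}
P.~Diaconis and D.~Freedman.
Iterated random functions.
\emph{SIAM Rev.}, 41:45--76, 1999.

\bibitem[JM26]{JM}
V.~Jain and C.~Mizgerd.
Total variation cutoff for Kac's walk on the sphere.
arXiv:2607.13401, 2026.

\bibitem[KMP82]{KMP}
C.~Kipnis, C.~Marchioro, and E.~Presutti.
Heat flow in an exactly solvable model.
\emph{J. Stat. Phys.}, 27:65--74, 1982.

\bibitem[YZ26]{YZ}
D.~Yao and L.~Zhang.
Repeated averaging on random $d$-regular graphs.
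arXiv:2609.25729, 2026.

\end{thebibliography}

\end{document}
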